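\documentclass[aps,12pt,amsfonts,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fld}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\oQO}{\mathcal{QO}}
\newcommand{\oQOC}{\mathcal{QOC}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\hB}{\mathsf{B}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\oC}{\overline{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Polynomial $A_\infty$-algebras and the quantum open-closed master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

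\begin{abstract}
We prove that a finite dimensional cyclic $A_\infty$-algebra with finitely many nonzero operations solves the quantum master equation without any correction, up to a tadpole which is cancelled by a single closed string field and its antifield.
The underlying trace identity also proves Kontsevich's generalized degeneration conjecture for finite dimensional $A_\infty$-algebras with finitely many operations, and shows that no projective Calabi--Yau manifold is described by such an algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the passage from classical to quantum open string field theory, in the algebraic form given to it by Doubek, Jur\v co and M\"unster in \cite{DJM}.
A classical theory is a cyclic $A_\infty$-algebra, that is, an action $S$ made of discs and satisfying $dS+\frac12\{S,S\}=0$.
A quantum theory is an algebra over the Feynman transform of the modular operad $\oQO$ of open surfaces, or of its open-closed version $\oQOC$.
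By Barannikov's theory \cite{BarMod}, it is a solution of
$$dS+\Delta S+\tfrac12\{S,S\}=0$$
in which surfaces of all topological types may occur.
How the quantum operads arise from their genus zero parts is explained in \cite{DJM} and \cite{DM}.
Whether a given classical \emph{algebra} has a quantum counterpart is a different problem, with an infinite sequence of obstructions described by Hamilton \cite{Ham}.

The first obstruction is the annulus term $\Delta S$.
It consists of a \emph{tadpole}, where one boundary of the annulus is empty, and of a \emph{double trace} part, where both boundaries carry open ends.
Barannikov \cite{BarSol} constructed quantum theories under the additional hypothesis that the double trace part vanishes.
He pointed out that this is automatic for associative algebras, since a cubic action has too few letters to produce such a term.
It is not automatic in general, as follows from an example of Efimov \cite{Ef}.
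In holomorphic Chern--Simons theory, Costello and Li \cite{CL} cancel the annulus anomaly by a whole closed string field theory.
Ulmer \cite{Ulm1,Ulm2} approaches the problem for smooth and proper Calabi--Yau categories through splittings of the Hodge filtration.

We solve the problem for all \emph{polynomial} theories, meaning those with finitely many fields and finitely many vertices.
For these, the double trace part of $\Delta S$ vanishes identically (Theorem \ref{THMDelta}).
Thus Barannikov's hypothesis is a consequence of the classical master equation, whatever the degree of $S$.
It follows that every polynomial cyclic $A_\infty$-algebra extends to a quantum open-closed homotopy algebra, over the extension $\oQOC'$ of \cite{DJM} which admits the disc with one closed end.
The closed sector is $2$-dimensional and all the vertices are discs (Theorem \ref{THMQOC}).
No smoothness, unit or bound on the degrees is assumed.

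The identity behind these results concerns traces of the operations and doesn't involve the cyclic structure (Theorem \ref{THMAoo}).
We give two more applications of it.
Kontsevich conjectured a form of Hodge-to-de Rham degeneration for all proper dg algebras.
It holds for those having a categorical resolution, and Efimov \cite{Ef} disproved it in general.
We prove it for all algebras with a polynomial model (Corollary \ref{CORKon}).

The second application is to the question of when a string field theory can be made polynomial; for closed strings, see \cite{SZ} and \cite{Erb}.
The open B-model on a Calabi--Yau manifold has a cubic formulation with infinitely many fields, and a minimal model with finitely many fields, computed for elliptic curves by Polishchuk \cite{Pol}.
Orlov's results \cite{Orl} exclude a cubic formulation with finitely many fields.
We exclude formulations of every finite degree: a smooth projective variety with a nonzero holomorphic form of positive degree has no polynomial model (Theorem \ref{THMNonpol}).
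\bigskip

A few words about the method are in order.
The trace identity is not a formal consequence of the $A_\infty$ relations, since it fails over coefficient rings with nilpotents.
In this respect it resembles the vanishing of the trace of a nilpotent matrix.
Our proof is arithmetic.
We attach to the algebra a polynomial cycle, its Chern character, and compute a primitive of this cycle in two ways.
The first computation contains the $p$-th power of the unwanted trace divided by a large prime $p$.
The second shows that this denominator cannot occur.

The use of large primes is inspired by the degeneration theorems of Deligne--Illusie \cite{DI} and Kaledin \cite{Kal}, and exponentials truncated below order $p$ play a similar role in the work of Ogus--Vologodsky \cite{OV}.
We don't use their results.
The tools are the $X$-complex of Cuntz--Quillen \cite{CQ} and Rinehart's Cartan homotopy formula \cite{Rin}.

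\section{Conventions and notation}

\begin{enumerate}
\item The ground field $\fld$ has characteristic $0$.
\item Spaces are $\Z/2$-graded up to and including Section \ref{SECPol}, and $\Z$-graded afterwards.
The Koszul rule is always in force and $\pm$ stands for the sign it produces.
\item $A^\#$ denotes the dual of $A$ and $\str$ the supertrace.
\item The operations $m_n:A^{\ot n}\to A$, $n\geq1$, of an $A_\infty$-algebra are all odd, of degree $1$ in the $\Z$-graded case.
The usual convention differs by a suspension.
Units are not required.
\item The spaces in Section \ref{SECTrace} have bases made of words.
An element or a linear map is \emph{defined over} a subring $R\subset\fld$ if its coefficients in these bases lie in $R$.
For a prime $p$, we put $R_{(p)}:=R\cdot\Z_{(p)}\subset\fld$.
\end{enumerate}

\section{Free dg algebras and the trace theorem} \label{SECTrace}

\subsection{Free dg algebras}

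\begin{definition}
A free dg algebra $(T,Q)$ is a free unital algebra $T=\fld\langle x_1,\ldots,x_r\rangle$ on finitely many homogeneous generators, with an odd derivation $Q$ such that $Q^2=0$.
We put
$$T_\natural:=T/(\fld+[T,T]).$$
\end{definition}

The algebra $T$ is not completed, so each $Qx_i$ is a polynomial.
No triangularity of $Q$ is assumed.

Denote by $[v]\in T_\natural$ the class of a nonempty word $v$.
Rotating $v$ changes $[v]$ by a Koszul sign, and $[v]=0$ iff $v$ is an even power of an odd word.
Representatives of the other rotation classes form a basis of $T_\natural$.
If $p$ is odd, a rotation of $v$ and the corresponding rotation of $v^p$ have the same sign.
Hence $[v]\mapsto[v^p]$ is compatible with these signs and takes distinct basis elements to distinct basis elements, up to sign.

\begin{theorem} \label{THMTrace}
Let $(T,Q)$ and $(T',Q')$ be free dg algebras, let $D:=Q\ot1+1\ot Q'$ and let $M$ be a finite dimensional graded space.
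If an odd element $z\in\End(M)\ot T\ot T'$ satisfies
$$Dz+z^2=0,$$
then the image of $\str z$ in $T_\natural\ot T'_\natural$ is zero.
\end{theorem}

Terms of $\str z$ in which one of the two words is empty are discarded in $T_\natural\ot T'_\natural$, and they need not vanish.
The rest of Section \ref{SECTrace} is devoted to the proof.

\subsection{\texorpdfstring{Hochschild complex and $X$-complex}{Hochschild complex and X-complex}}

Let $(\Lambda,D)$ be a unital dg algebra.
Its normalized Hochschild chains are
$$C(\Lambda)=\bigoplus_{n\geq0}C_n(\Lambda),\qquad C_n(\Lambda)=\Lambda\ot(\Lambda/\fld)^{\ot n}.$$
The parity of a chain is $n$ plus its internal parity.
Let $\hb$ and $\hB$ be the Hochschild and Connes operators of the underlying graded algebra \cite{Lod}, and let $L$ act on $C_n(\Lambda)$ as $(-1)^nD$.
Then
$$\partial:=\hb+\hB\qquad\text{and}\qquad L$$
are anticommuting odd differentials.
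They descend to $\oC(\Lambda):=C(\Lambda)/\fld$, where $\fld\subset C_0(\Lambda)$.
With an even variable $t$, we write
$$\partial_t:=\partial+tL.$$

Now let $T$ be a free dg algebra.
The subspace $K:=\hb C_2(T)\oplus\bigoplus_{n\geq2}C_n(T)$ is preserved by $\hb$, $\hB$ and $L$.
The reduced $X$-complex is the quotient
$$\pi:\oC(T)\to X(T):=\oC(T)/K=X_0\oplus X_1,\qquad X_0=T/\fld,\quad X_1=C_1(T)/\hb C_2(T).$$
We write $a\,\ud a'$ for the class of $(a,a')$.
For even elements, the relations in $X_1$ read
\begin{gather} \label{EQLeibniz}
a\,\ud(a'a'')=aa'\,\ud a''+a''a\,\ud a'.
\end{gather}
The elements $v\,\ud x_i$, with $v$ a possibly empty word, form a basis of $X_1$.
The operator $\partial$ preserves the \emph{length} of a chain, by which we mean its total number of letters.

\begin{lemma} \label{LEMAcyclic}
The complex $(K,\partial)$ has a contracting homotopy defined over $\Z$.
The length $n$ parts of $(X(T),\partial)$ and of $(\oC(T),\partial)$ are acyclic over $\Z[1/n]$.
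\end{lemma}

\begin{proof}
A free algebra over $\Z$ has no Hochschild homology in degrees $\geq2$ (\cite{Lod}, Section 3.1), so $(K,\hb)$ is acyclic over $\Z$.
In a fixed length, $K$ involves only finitely many $C_n$, so $(K,\partial)$ is acyclic too.
An acyclic complex of free abelian groups is contractible.

In length $n\geq1$, identify both $X_0$ and $X_1$ with the span of the words of length $n$, and let $\tau$ be the signed rotation.
The two components of $\partial$ are then $1-\tau$ and $1+\tau+\cdots+\tau^{n-1}$.
This complex is exact once $n$ is inverted.
\end{proof}

\subsection{Removing the differential}

The next lemma conjugates $\partial_t$ to $\partial$.
What matters is the control of the denominators.

\begin{lemma} \label{LEME}
Let $Q$ be defined over $R\subset\fld$.
There are even operators $E_n$ on $X(T)$, with $E_0=1$ and $E_n$ defined over $R[1/n!]$, such that $E:=\sum_{n\geq0}t^nE_n$ satisfies
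$$\partial E=E\partial_t.$$
\end{lemma}

\begin{proof}
We first lift $X(T)$ to $\oC(T)[[t]]$ without denominators.
Let $\sigma$ be an even linear section of $\pi$ and $h$ a contracting homotopy of $(K,\partial)$, both defined over $\Z$.
On $K[[t]]$, the chain map $\partial_th+h\partial_t=1+t(Lh+hL)$ is invertible.
Therefore $h_t:=h\,(1+t(Lh+hL))^{-1}$ contracts $(K[[t]],\partial_t)$.
The map $\partial_t\sigma-\sigma\partial_t$ takes values in $K[[t]]$ and anticommutes with $\partial_t$.
Hence
$$i:=\sigma-h_t(\partial_t\sigma-\sigma\partial_t)$$
commutes with $\partial_t$, satisfies $\pi i=1$, and is defined over $R$.

Next we recall the Cartan homotopy formula (\cite{Rin}; \cite{Lod}, Section 4.1).
To a derivation $\theta$ it assigns an operator $\iota_\theta$ on normalized chains, whose graded commutator with $\hb+\hB$ is the action $L_\theta$ of $\theta$.
The operator $\iota_\theta$ is an integer combination of terms made of rotations, a multiplication or an insertion of the unit, and one application of $\theta$.
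In particular it kills $\fld\subset C_0$, and $[L_{\theta'},\iota_\theta]=\pm\iota_{[\theta',\theta]}$.
The case of an odd $\theta$ follows from the even one by multiplying $\theta$ by an odd parameter.

Since $[Q,Q]=0$, we obtain an even operator $\iota$ on $\oC(T)$, defined over $R$, with
$$\partial\iota-\iota\partial=L,\qquad L\iota=\iota L.$$
So $\partial\iota^n=\iota^n\partial+n\iota^{n-1}L$, which means $\partial e^{t\iota}=e^{t\iota}\partial_t$.
Put $E:=\pi\,e^{t\iota}\,i$.
\end{proof}

\subsection{Tensor product of two free algebras}

Let $Y:=X(T)\ot X(T')$, with the tensor product differentials $\partial$ and $L$.
The complex $(Y,\partial)$ is acyclic by Lemma \ref{LEMAcyclic}.
The projection $X(T)\to X_0\to T_\natural$ vanishes on the image of $\partial$.
Denote by
$$\rho:Y\to T_\natural\ot T'_\natural$$
the tensor product of this projection and its analogue for $T'$.

\begin{lemma} \label{LEMAW}
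There is an even map $\kappa:C(T\ot T')\to Y$, defined over $\Z$ and commuting with $\partial$ and $L$, which is the projection on $C_0$ and takes $C_n$ to $\bigoplus_{i+j=n}X_i(T)\ot X_j(T')$.
In particular, it vanishes on $C_n$ for $n\geq3$.
\end{lemma}

\begin{proof}
Take the Alexander--Whitney map followed by $\pi\ot\pi$.
It commutes with $\hb$, and with $L$ by naturality.
It remains to treat $\hB$.
The identities involved are multilinear, so it is enough to write them for even elements $f_i=a_i\ot a_i'$.
We have
\begin{align*}
\kappa(f_0,f_1)&=a_0\,\ud a_1\ot a_0'a_1'+a_1a_0\ot a_0'\,\ud a_1',\\
\kappa(f_0,f_1,f_2)&=a_2a_0\,\ud a_1\ot a_0'a_1'\,\ud a_2'.
\end{align*}
On $C_0$, we get $\kappa\hB f_0=\ud a_0\ot a_0'+a_0\ot\ud a_0'=\hB\kappa f_0$.
On $C_1$, we get
\begin{align*}
\kappa\hB(f_0,f_1)&=a_1\,\ud a_0\ot a_0'\,\ud a_1'-a_0\,\ud a_1\ot a_1'\,\ud a_0',\\
\hB\kappa(f_0,f_1)&=\ud(a_1a_0)\ot a_0'\,\ud a_1'-a_0\,\ud a_1\ot\ud(a_0'a_1'),
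\end{align*}
and these agree by \eqref{EQLeibniz}.
On $C_n$ with $n\geq2$, both composites are zero.
\end{proof}

Let $E$ and $E'$ be the operators of Lemma \ref{LEME} for $T$ and $T'$, and put $\EE:=E\ot E'$.
Then $\partial\EE=\EE\partial_t$ on $Y[[t]]$.
In the following lemma, it is essential that $\Omega$, and hence $\zeta$, is a \emph{finite} sum.

\begin{lemma} \label{LEMKunneth}
Let $\Omega\in Y[t]$ satisfy $\partial_t\Omega=0$.
There are $0\neq f\in\fld[t]$ and $\zeta\in Y[t]$ such that every $H\in Y[[t]]$ with $\partial_tH=\Omega$ satisfies
$$f\cdot\rho\,\EE H=\rho\,\EE\zeta.$$
\end{lemma}

\begin{proof}
Apply the K\"unneth theorem over the field $\fld(t)$ and clear the denominators.
This gives
$$f\Omega=\sum_j\xi_j\ot\xi_j'+\partial_t\zeta$$
with finitely many $\partial_t$-cycles $\xi_j\in X(T)[t]$ and $\xi_j'\in X(T')[t]$.
The series $E\xi_j$ and $E'\xi_j'$ are $\partial$-cycles, so $E\xi_j=\partial\beta_j$ and $E'\xi_j'=\partial\beta_j'$ by Lemma \ref{LEMAcyclic}.
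Consequently
$$\EE(fH-\zeta)-\sum_j\beta_j\ot\partial\beta_j'$$
is a $\partial$-cycle, hence a $\partial$-boundary.
The map $\rho$ kills the $\partial$-boundaries and also each $\beta_j\ot\partial\beta_j'$.
\end{proof}

\subsection{The universal Maurer--Cartan element}

Let $G:=\fld\langle c\rangle$, where $c$ is odd and $Dc=-c^2$.
On $\oC(G)$, the operator $L$ raises the length by one.
Put $u_n:=(1,c,\ldots,c)\in C_n(G)$.
Then $\hB u_n=0$ and $\hb u_1=0$.
For $n\geq2$, the two outer terms of $\hb u_n$ cancel and the inner ones give $\hb u_n=Du_{n-1}$.
Thus the Chern character
$$\mathrm{ch}:=\sum_{n\geq1}\epsilon_nu_n,\qquad\epsilon_1=1,\quad\epsilon_n=(-1)^n\epsilon_{n-1},$$
is an even cycle for $\partial+L$.
We need its Chern--Simons primitive.

\begin{lemma} \label{LEMG}
There are odd chains $\eta_n\in\oC(G)$ of length $n\geq1$, defined over $\Z[1/n!]$, such that $(\partial+L)\sum_n\eta_n=\mathrm{ch}$.
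For an odd prime $p$, the $C_0$-component of $\eta_p$ is $\gamma_pc^p$, where $p\gamma_p$ is a unit of $\Z_{(p)}$.
\end{lemma}

\begin{proof}
We solve $\partial\eta_n=\epsilon_nu_n-L\eta_{n-1}$ recursively, starting from $\eta_0=0$.
At each step the right-hand side is a $\partial$-cycle, so Lemma \ref{LEMAcyclic} applies.

By parity, $\pi\eta_n=\gamma_nc^n$ for odd $n$ and $\pi\eta_n=\gamma_nc^{n-1}\ud c$ for even $n$, with some rational $\gamma_n$.
For odd $n$, the following hold in $X(G)$:
\begin{gather*}
\partial c^n=n\,c^{n-1}\ud c,\qquad Lc^n=-c^{n+1},\\
\partial(c^n\ud c)=2c^{n+1},\qquad L(c^n\ud c)=c^{n+1}\ud c-c^n\ud(c^2)=-c^{n+1}\ud c.
\end{gather*}
Since $\pi(\mathrm{ch})=\ud c$, we obtain $\gamma_1=1$, and $2\gamma_{n+1}=\gamma_n$, $(n+2)\gamma_{n+2}=\gamma_{n+1}$ for odd $n$.
So
$$\gamma_{2k+1}=\frac{1}{2^k\cdot3\cdot5\cdots(2k+1)}.\qedhere$$
\end{proof}

\subsection{Proof of the trace theorem}

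\begin{proof}[Proof of Theorem \ref{THMTrace}]
Suppose that a basis element $[v]\ot[w]$ occurs in $\str z$ with a coefficient $\alpha\neq0$.

\textbf{A polynomial cycle.}
The assignment $c\mapsto z$ is a morphism of dg algebras $G\to\End(M)\ot T\ot T'$.
Compose the induced map of Hochschild chains with the generalized supertrace (\cite{Lod}, Section 1.2) and with $\kappa$.
The result is a map $\Phi:\oC(G)\to Y$ commuting with $\partial$ and $L$.
By Lemma \ref{LEMAW}, it kills $u_n$ for $n\geq3$.
Therefore
$$H:=\sum_{n\geq1}t^n\Phi\eta_n\qquad\text{satisfies}\qquad\partial_tH=t\,\Phi u_1+t^2\Phi u_2\in Y[t].$$
Lemma \ref{LEMKunneth} provides $f$ and $\zeta=\sum_it^i\zeta_i$ with
\begin{gather} \label{EQMain}
f\cdot\rho\,\EE H=\rho\,\EE\zeta.
\end{gather}
We normalize them so that the lowest term of $f$ is $t^m$.

Let $R\subset\fld$ be the ring generated by $\alpha^{-1}$ and by the coefficients of $Q,Q',z,f,\zeta$.
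It is finitely generated, so $R/pR\neq0$ for all but finitely many primes $p$, by generic freeness.
Only finitely many words occur in the elements $(E_j\ot1)\zeta_i$ and $(1\ot E'_j)\zeta_i$ with $j\leq m$.
Choose an odd prime $p>m$ which exceeds their lengths and satisfies $R/pR\neq0$.
Call an element \emph{integral} if it is defined over $R_{(p)}$.
Then $E_n$, $E_n'$ and $\Phi\eta_n$ are integral for $n<p$.

We compare the coefficients of $t^{p+m}\,[v^p]\ot[w^p]$ in \eqref{EQMain}.

\textbf{The right-hand side.}
The coefficient of $t^{p+m}$ is
$$\sum_{i+j+k=p+m}\rho\,(E_j\ot E_k')\zeta_i.$$
The terms with $j,k<p$ are integral.
If $j\geq p$, then $k\leq m$, so the second tensor factor has length less than $p$ and the term doesn't contribute to $[v^p]\ot[w^p]$.
The case $k\geq p$ is symmetric.
Thus the coefficient in question is integral.

\textbf{The left-hand side.}
The series $H$ has no constant term.
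So the coefficients of $t^n$ in $\rho\,\EE H$ are integral for $n<p$, and that of $t^p$ is $\rho\Phi\eta_p$ plus an integral element.
Only the $C_0$-component of $\eta_p$ contributes to $\rho\Phi\eta_p$.
Hence, up to an integral element, the coefficient of $t^{p+m}$ on the left is $\gamma_p\,\rho(\str z^p)$.
By Lemma \ref{LEMG}, we conclude that
\begin{gather} \label{EQDivisible}
\text{the coefficient of }[v^p]\ot[w^p]\text{ in }\rho(\str z^p)\text{ lies in }pR_{(p)}.
\end{gather}

\textbf{The $p$-th power.}
Write $z=\sum_ir_iz_i$, where $r_i\in R$ and each $z_i$ is an odd tensor product of a matrix unit and two words.
Then
$$\rho(\str z^p)=\sum_{i_1,\ldots,i_p}r_{i_1}\cdots r_{i_p}\,\rho(\str z_{i_1}\cdots z_{i_p}).$$
As $p-1$ is even, the summand is invariant under cyclic permutations of the indices.
The nonconstant sequences form orbits of size $p$, so the sum is congruent to $\sum_ir_i^p\rho(\str z_i^p)$ modulo $p$.
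If the matrix unit in $z_i$ is off-diagonal, then $\str z_i=\str z_i^p=0$.
If it is diagonal, then $\str z_i=\pm v_i\ot w_i$, one of these two words is even, and $\str z_i^p=\pm v_i^p\ot w_i^p$ with the same sign.

By the remarks preceding Theorem \ref{THMTrace}, the coefficient in \eqref{EQDivisible} is therefore congruent to $\alpha^p$ modulo $p$.
But $\alpha$ is a unit of $R$ and $R_{(p)}/pR_{(p)}=R/pR\neq0$.
This is a contradiction.
\end{proof}

\section{\texorpdfstring{Polynomial $A_\infty$-algebras and their quantization}{Polynomial A-infinity algebras and their quantization}}

\subsection{\texorpdfstring{Polynomial $A_\infty$-algebras}{Polynomial A-infinity algebras}} \label{SECPol}

\begin{definition}
An $A_\infty$-algebra $A$ is polynomial if $\dim_\fld A<\infty$ and $m_n=0$ for all large $n$.
For $r,s\geq0$, its partial traces are the multilinear forms
$$\theta_{r,s}(a_1,\ldots,a_r;b_1,\ldots,b_s):=\str_A\big(x\mapsto\pm\,m_{r+s+1}(a_1,\ldots,a_r,x,b_1,\ldots,b_s)\big).$$
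\end{definition}

\begin{theorem} \label{THMAoo}
In a polynomial $A_\infty$-algebra, for all $r,s\geq1$,
$$\sum_{i=1}^r\sum_{j=1}^s\pm\,\theta_{r,s}(a_i,\ldots,a_r,a_1,\ldots,a_{i-1};\,b_j,\ldots,b_s,b_1,\ldots,b_{j-1})=0.$$
In particular, the operator $x\mapsto\pm m_3(a,x,b)$ has supertrace zero for all $a,b$.
\end{theorem}

\begin{proof}
Let $T$ be the tensor algebra on $A^\#$ and let $\phi\in T\ot A$ be the canonical element.
The formula $Q\phi=-\sum_nm_n(\phi,\ldots,\phi)$ defines a derivation of $T$, because the sum is finite.
The $A_\infty$ relations say that $Q^2=0$.
The opposite algebra $T'=T^{\mathrm{op}}$ is a free dg algebra as well, and $T'_\natural=T_\natural$.

The structure of $A$ as an $A_\infty$-bimodule over itself is recorded by the finite sum
\begin{gather} \label{EQz}
z:=\sum_{r,s\geq0}m_{r+s+1}(\underbrace{\phi,\ldots,\phi}_r,-,\underbrace{\phi,\ldots,\phi}_s)\in\End(A)\ot T\ot T',
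\end{gather}
where the first $r$ arguments contribute to $T$ and the last $s$ to $T'$.
Consider the $A_\infty$ relation with one distinguished input.
The terms in which the inner operation misses this input give $Dz$, and the others give $z^2$.
So $Dz+z^2=0$, and Theorem \ref{THMTrace} applies.

The component of $\str z$ in $(A^\#)^{\ot r}\ot(A^\#)^{\ot s}$ is $\theta_{r,s}$.
For $r,s\geq1$, its class in the coinvariants of $\Z/r\times\Z/s$ therefore vanishes.
Hence so does its symmetrization.
\end{proof}

\begin{remark}
The finiteness of the number of operations can't be dropped.
Efimov \cite{Ef} constructed a minimal $A_\infty$-algebra of dimension $10$ with $\theta_{1,1}\neq0$.
The ground field can't be replaced by a ring either.
Over $\fld[\varepsilon]/(\varepsilon^2)$, any odd ternary operation multiplied by $\varepsilon$ satisfies the $A_\infty$ relations.
\end{remark}

\subsection{Master equation}

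We now recall the setting of \cite{DJM}.
Let $(A,d,\omega)$ be a finite dimensional dg symplectic space, with $\omega$ of degree $-1$.
The master equation for $\oQO$ is posed in the completed span of the stable monomials
$$\phi^{I^1|\cdots|I^k;g,b}.$$
Such a monomial is a surface of genus $g$ with $b$ boundaries.
Of these, $k$ carry nonempty cyclic words $I^1,\ldots,I^k$ in a basis of $A^\#$, and the others are empty.
The bracket uses $\omega^{-1}$ to contract a letter of one monomial with a letter of another, and merges their boundaries.
The operator $\Delta$ contracts two letters of the same monomial.
It splits a boundary if both letters lie on it, and otherwise merges two boundaries and raises the genus.
By \cite{BarMod,DJM}, the bracket is graded symmetric and
\begin{gather} \label{EQBV}
\Delta^2=0,\qquad\Delta d+d\Delta=0,\qquad\Delta\{F,F'\}+\{\Delta F,F'\}+(-1)^{|F|}\{F,\Delta F'\}=0.
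\end{gather}

Write $\nu F$ for the result of adding an empty boundary to $F$.
Empty boundaries take no part in contractions.
So $\nu$ is injective and commutes with $d$, $\Delta$ and the brackets.
This remains true for unstable monomials, on which the operations are given by the same formulas.

A cyclic $A_\infty$-algebra is a degree $0$ series $S$ of discs ($g=0$, $b=1$) with at least three letters, such that $dS+\frac12\{S,S\}=0$.
Its part with $n+1$ letters corresponds to a cyclic form $f_{n+1}$.
The operation $m_n$, $n\geq2$, is obtained by contracting one argument of $f_{n+1}$ with $\omega^{-1}$, and $m_1$ is the differential.
The algebra is polynomial iff $S$ is a finite sum.

\begin{theorem} \label{THMDelta}
Let $S$ be a polynomial cyclic $A_\infty$-algebra.
Then
$$\Delta S=\nu\chi,$$
where $\chi$ is a finite sum of discs of degree $1$.
It satisfies
$$d\chi+\{S,\chi\}=0,\qquad\Delta\chi=0.$$
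\end{theorem}

\begin{proof}
The element $\Delta S$ is a sum of annuli.
Consider its part with $r\geq1$ letters on one boundary and $s\geq1$ letters on the other.
Up to a constant, the corresponding multilinear form is obtained from
$$f_{r+s+2}(-,a_1,\ldots,a_r,-,b_1,\ldots,b_s)$$
by contracting the two free arguments with $\omega^{-1}$, and summing over the rotations of the $a$'s and of the $b$'s.
By the definition of $m_{r+s+1}$, this contraction is $\theta_{r,s}$, up to an overall sign.
So the sum vanishes by Theorem \ref{THMAoo}.

Each remaining term has an empty boundary, which defines $\chi$.
From $\Delta^2S=0$ we get $\nu\Delta\chi=0$.
Applying $\Delta$ to the classical master equation and using \eqref{EQBV}, we get $\nu(d\chi+\{S,\chi\})=0$.
\end{proof}

\begin{corollary}
A polynomial cyclic $A_\infty$-algebra $S$ satisfies every component of the quantum master equation indexed by a surface without empty boundaries.
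If $\chi=0$, then $S$ is an algebra over the Feynman transform of $\oQO$. \qed
\end{corollary}

For $d=0$, the equations in the first sentence are Herbst's quantum $A_\infty$ relations \cite{Her}, by the comparison in \cite{DJM}.
They also form the noncommutative BV equation of \cite{BarSol}.
Barannikov's summation over ribbon graphs thus applies to every polynomial cyclic $A_\infty$-algebra, and extends its minimal model to a solution of that equation in all genera.

\subsection{Quantum open-closed homotopy algebra}

In the open-closed case, a monomial also has closed ends, labeled in a graded symmetric way by coordinates on a second dg symplectic space $A_c$.
The operations acquire terms contracting two closed ends.
In the bracket, such a term joins the two surfaces and keeps all their boundaries.
We use the extension $\oQOC'$ of $\oQOC$ introduced in \cite{DJM}.
It adds the disc with one closed end and empty boundary, present in Zwiebach's theory \cite{Zw}, together with the annulus obtained by gluing two such discs.

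Let $A_c$ be the $2$-dimensional symplectic space with zero differential and with conjugate coordinates $y$ of degree $-1$ and $y^*$ of degree $0$.
Write $yF$ for the result of adding to $F$ a closed end labeled by $y$.
Let $\psi$ be the disc with empty boundary and one closed end labeled by $y^*$.
We fix the sign of $\psi$ so that $\{\psi,yF\}=\nu F$ for odd $F$ without closed ends.

\begin{theorem} \label{THMQOC}
Let $S$ be a polynomial cyclic $A_\infty$-algebra on $A$.
Then
$$S':=S+y\chi-\psi$$
solves the open-closed quantum master equation on $A\oplus A_c$.
Hence $S$ extends to an algebra over the Feynman transform of $\oQOC'$, all of whose vertices are discs.
\end{theorem}

\begin{proof}
All three terms have degree $0$, and each has at most one closed end.
We have $d\psi=\Delta\psi=\{S,\psi\}=0$.
Also $\{\psi,\psi\}=0$, since $y^*$ doesn't pair with itself.
The closed part of $\{y\chi,y\chi\}$ vanishes because $y$ doesn't pair with itself, and the open part vanishes because it contains the odd label $y$ twice.
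What is left is
\begin{align*}
dS'+\Delta S'+\tfrac12\{S',S'\}={}&\big(dS+\tfrac12\{S,S\}\big)+\big(\Delta S-\{\psi,y\chi\}\big)\\
&\pm y\big(d\chi+\{S,\chi\}\big)\pm y\Delta\chi.
\end{align*}
The first term is zero by assumption and the others by Theorem \ref{THMDelta}.
\end{proof}

The closed field acts here as in the mechanism of Fischler and Susskind \cite{FS}.
It can't be omitted in general.

\begin{example}
Take coordinates $c,x$ of degree $1$ with conjugates $c^*,x^*$ of degree $-2$.
Let $d=0$ and let $S$ be the sum of the cyclic words $c^*cc$ and $x^*cx$.
This is the trivial extension of the associative algebra with basis $e,v$ and products $e^2=e$, $ev=v$, $ve=v^2=0$.
The two contractions in $c^*cc$ cancel, and that in $x^*cx$ shows that $\chi$ is a nonzero multiple of $c$.
Every term of a bracket with $S$ has at least two letters, so no open vertex can cancel $\nu c$.
Thus $S$ doesn't extend to an algebra over the Feynman transform of $\oQO$.
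\end{example}

\subsection{Relation to Kontsevich's degeneration conjecture}

A dg algebra $\mathcal B$ with finite dimensional total cohomology is called proper.
It has a canonical pairing $HH_\bullet(\mathcal B)\ot HH_\bullet(\mathcal B^{\mathrm{op}})\to\fld$.
Kontsevich conjectured that the pairing vanishes whenever the second argument lies in the image of the boundary map $HC_{\bullet-1}(\mathcal B^{\mathrm{op}})\to HH_\bullet(\mathcal B^{\mathrm{op}})$; see \cite{Ef}.

\begin{corollary} \label{CORKon}
Kontsevich's conjecture holds for every dg algebra $\mathcal B$ which is quasi-isomorphic to a polynomial $A_\infty$-algebra.
\end{corollary}

\begin{proof}
Adjoining a unit keeps the model polynomial and replaces $\mathcal B$ by $\mathcal B\times\fld$.
So we may assume that the model is strictly unital.
For such a model, Efimov represents the pairing by a chain map and computes its value on $x\ot\hB x'$ for Hochschild chains $x,x'$ (\cite{Ef}, Proposition 3.2 of the arXiv version and its proof).
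The value is the sum in Theorem \ref{THMAoo}, where the $a$'s are the entries of $x$ and the $b$'s are the entries of $x'$ in reverse order.
It is therefore zero.
Every class in the image of the boundary map has a representative of the form $\hB x'$.
\end{proof}

\section{Non-polynomiality of the open B-model}

\subsection{Twisted complexes and exact forms}

Let $A$ be a polynomial $A_\infty$-algebra, let $(T,Q)$ be as in the proof of Theorem \ref{THMAoo}, and let $\mathbb F\supset\fld$ be a field.

\begin{definition}
A twisted complex over $\mathbb F$ consists of a finite dimensional graded space $N$ and a degree $0$ element $x\in\End(N)\ot\mathbb F\ot A$ such that $\sum_nm_n(x,\ldots,x)=0$.
\end{definition}

Equivalently, $x$ is a morphism of dg algebras $\xi:T\to\End(N)\ot\mathbb F$, where the target has zero differential.
The operations $\sum_rm_{r+s+1}(x,\ldots,x,-,b_1,\ldots,b_s)$ make $M:=N\ot\mathbb F\ot A$ a right $A_\infty$-module over $A$.
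The action on $M$ and the Morita trace induce maps
$$\mathrm{ch}_M:HH_q(A^{\mathrm{op}})\to HH_q(\End_{\mathbb F}M)\to HH_q(\mathbb F)=\Omega^q_{\mathbb F/\fld}.$$
Here Hochschild homology is taken over $\fld$ and $\Omega^q_{\mathbb F/\fld}$ denotes K\"ahler differentials.

\begin{lemma} \label{LEMExact}
For $q>0$, the image of $\mathrm{ch}_M$ consists of exact forms.
\end{lemma}

\begin{proof}
Split \eqref{EQz} as $z=z_0+z_+$, where $z_0$ collects the terms with $s=0$.
Then $z_+$ is an $A_\infty$-morphism from $A^{\mathrm{op}}$ to the dg algebra
$$\mathcal E:=\big(\End(A)\ot T,\ Q+[z_0,-]\big).$$
Composed with $\xi$, it gives the action on $M$.
We use the twisted supertrace (see \cite{PP,Seg})
\begin{gather*}
C(\mathcal E)\to\prod_{n\geq0}C_n(T),\\
(e_0,\ldots,e_n)\mapsto\sum\pm\str(e_0,z_0,\ldots,z_0,e_1,z_0,\ldots,e_n,z_0,\ldots,z_0),
\end{gather*}
where any number of copies of $z_0$ is inserted after each entry.
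It is a chain map for $\hb+L$.
The same formula for the complex $M$ gives its Morita trace.
So if a Hochschild cycle of $A^{\mathrm{op}}$ has image $\sum_nw_n\in\prod_nC_n(T)$, then the value of $\mathrm{ch}_M$ on it is $\mu(w_q)$, where
$$\mu(a_0,\ldots,a_q):=\tfrac1{q!}\str_N\big(\xi(a_0)\,\ud\xi(a_1)\cdots\ud\xi(a_q)\big).$$

A chain $(b_1,\ldots,b_s)$, $s\geq1$, contributes to $w_0$ the supertrace of $z_+$ evaluated on the sum of its rotations.
By Theorem \ref{THMAoo}, the image of $w_0$ in $T_\natural$ is zero.

Now pass to Connes' reduced cyclic complex of the graded algebra $T$.
Its $\hb$-homology is $T_\natural$ in degree $0$ and vanishes in positive degrees (\cite{Lod}, Section 3.1).
Using $\hb w_{n+1}+Lw_n=0$, we find recursively chains $v_n$ in this complex with $v_0=0$ and
$$w_n=\hb v_{n+1}+Lv_n.$$
Modulo exact forms, $\mu$ descends to the reduced cyclic complex.
It kills the image of $\hb$, and also the image of $L$ because $\xi Q=0$.
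Hence $\mu(w_q)$ is exact.
\end{proof}

\subsection{Smooth projective varieties}

Let $\fld$ be algebraically closed and let $Z$ be a connected smooth projective variety over $\fld$.
By a \emph{model} of $Z$ we mean an $A_\infty$-algebra quasi-isomorphic to $\mathbf R\!\End(\mathcal G)$, where $\mathcal G$ is any split generator of the bounded derived category of coherent sheaves on $Z$.
The model need not be minimal or cyclic.

\begin{theorem} \label{THMNonpol}
If $Z$ has a polynomial model, then $H^0(Z,\Omega^q_Z)=0$ for all $q>0$.
In particular, if $Z$ has positive dimension and trivial canonical bundle, then every finite dimensional model of $Z$ has infinitely many nonzero operations.
\end{theorem}

\begin{proof}
Let $A$ be a polynomial model.
Choose a closed point $o\in Z$.
Let $(\mathcal O,\mathfrak m)$ be the completed local ring at $o$ and let $\mathbb F$ be its field of fractions.
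The restriction $P$ of $\mathcal G^\vee$ to $\operatorname{Spec}\mathcal O$ is a finite complex of free $\mathcal O$-modules with a right $A_\infty$-action of $A$.
Its special fibre $P_0$ is the module corresponding to the skyscraper sheaf at $o$, so it is perfect over $A$.

The sum of a perfect module and its shift lies in the triangulated subcategory generated by $A$ \cite{Tho}.
Hence $P_0\oplus P_0[1]$ is homotopy equivalent to a twisted complex $(N,x_0)$ over $\fld$.
By the Yoneda lemma, $\End(N)\ot A$ twisted by $x_0$ is quasi-isomorphic to the dg algebra of $A_\infty$-endomorphisms of this module.
A quasi-isomorphism induces a bijection on gauge classes of Maurer--Cartan elements with coefficients in $\mathfrak m$ \cite{DR}.
So the deformation $P\oplus(P_0[1]\ot\mathcal O)$ is equivalent to the one given by a Maurer--Cartan element
$$x\in x_0+\End(N)\ot\mathfrak m\ot A.$$
Extending the scalars to $\mathbb F$, we obtain a twisted complex
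$$M\simeq(P\ot_{\mathcal O}\mathbb F)\oplus(P_0[1]\ot\mathbb F).$$

For $q>0$, the second summand contributes nothing to $\mathrm{ch}_M$, as it is defined over $\fld$.
The first contributes the pullback $HH_q(Z)\to HH_q(\mathbb F)$ along $\operatorname{Spec}\mathbb F\to Z$.
By the Hochschild--Kostant--Rosenberg theorem, its image contains the pullback of every $\lambda\in H^0(Z,\Omega_Z^q)$.
Thus $\lambda$ becomes exact in $\Omega^q_{\mathbb F/\fld}$, by Lemma \ref{LEMExact}.

A primitive involves only finitely many elements of $\mathbb F$.
So there is a smooth projective variety $Z'$ with a surjective morphism to $Z$ such that the pullback of $\lambda$ is exact on a dense open subset $U\subset Z'$.
The map $H^0(Z',\Omega^q_{Z'})\to H^q_{\mathrm{dR}}(U)$ is injective by Deligne's degeneration theorem for logarithmic forms \cite{Del}.
Hence $\lambda=0$.
\end{proof}

\subsection{Further questions}

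Theorem \ref{THMAoo} concerns the open theory at a fixed closed string background, and it doesn't extend to families with an odd parameter.
Over the exterior algebra on a central odd element $\vartheta$, the derivation $Qx=\vartheta x^3$ of $\fld\langle x\rangle$, with $x$ even, squares to zero.
Its partial traces contain $\vartheta\,x\ot x$.
The quantization of a polynomial open-closed homotopy algebra of Kajiura and Stasheff \cite{KS}, with a \emph{prescribed} closed sector, is therefore a separate problem, which we have not solved.

The trace identity and the absence of holomorphic forms are both properties of finite dimensional dg algebras.
We don't know whether every $\Z$-graded polynomial $A_\infty$-algebra is quasi-isomorphic to such a dg algebra, or whether every polynomial action is equivalent to a cubic one with finitely many auxiliary fields.

\end{document}
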